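\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,microtype,mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\nrm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\LL}{\mathscr L}
\newcommand{\DD}{\mathscr D}
\newcommand{\CC}{\mathscr C}
\newcommand{\EE}{\mathscr E}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Hilbert transform and UMD constants via Cotlar defects]
{A short proof that the quadratic bounds between the Hilbert transform and UMD constants are sharp}
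\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lorist and van Neerven recently found two families of $2^n$-dimensional Banach
spaces. In the first, the Hilbert transform constant has order $n$ and the UMD
constant has order $\sqrt n$; in the second, the orders are exchanged. We give a
short proof of their theorem, for the same spaces. Both bounds of order $\sqrt n$
come from a single identity, which expresses a cubic form through the defects of
two operators in Cotlar's identity. Each defect is estimated in a few lines, with
no induction over scales and no vector-valued martingale inequality.
\end{abstract}

\maketitle

\section{Introduction}

Martingale transforms and the Hilbert transform are bounded for the same class of
Banach spaces, but their norms need not be comparable. This was discovered by
Lorist and van Neerven \cite{LN}, and the purpose of this note is to give a simpler
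proof of their result.

Let $X$ be a Banach space over $\K\in\{\R,\C\}$ and let $1<p<\infty$. We write
$\hbar_{p,X}$ for the norm on $L^p(\R;X)$ of the Hilbert transform
\[
 Hf(t)=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{f(u)}{t-u}\ud u .
\]
The UMD constant $\beta_{p,X}$ is the best constant in the inequality
\[
 \Big\lVert\sum_{k=1}^m\epsilon_kd_k\Big\rVert_{L^p(S;X)}
 \le\beta_{p,X}\Big\lVert\sum_{k=1}^md_k\Big\rVert_{L^p(S;X)},
\]
where $(d_k)$ ranges over the $X$-valued martingale difference sequences on
$\sigma$-finite filtered measure spaces $S$, and $\epsilon_k\in\K$ are unimodular.
The theorems of Burkholder \cite{Bu83} and Bourgain \cite{Bo83} give
\begin{equation}\label{eq:quadratic}
 \hbar_{p,X}\lesssim(\beta_{p,X})^2,\qquad \beta_{p,X}\lesssim(\hbar_{p,X})^2;
\end{equation}
see \cite{HNVW}. Here and below, implicit constants are absolute. Whether linear
bounds hold was asked in \cite[p.~249]{Bu01} and \cite[Problem O.6]{HNVW}. The
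examples of \cite{LN} show that neither exponent can be lowered.

\subsection{The spaces and the main result}

Fix $n\ge1$ and let $N=2^n$. A \emph{block} is a set
$\{(l-1)2^s+1,\dots,l2^s\}\subseteq\{1,\dots,N\}$ with integers $0\le s\le n$ and
$l\ge1$. The collection of all blocks is denoted by $\DD_n$, and $i\vee j$ is the
smallest block containing $i$ and $j$. A block $I$ with $\abs I\ge2$ has a left
half $I_-$ and a right half $I_+$. For $x\in\K^N$ let $\nrm x_1$ and
$\nrm x_\infty$ be the norms of $\ell^1_N$ and $\ell^\infty_N$, put
$x_I=\sum_{j\in I}x_j$, and define
\[
 \nrm x_{H_n}:=\Big(\sum_{I\in\DD_n}\abs{x_I}^2\Big)^{1/2},\qquad
 \nrm x_{E_n}:=\inf_{x=u+v}\big(\nrm u_1+\nrm v_{H_n}\big).
\]
Consider the $N\times N$ matrices
\[
 (\Sigma_N)_{ij}:=\one_{\{j\le i\}},\qquad
 (D_n)_{ij}:=(-1)^s\quad\text{if }\abs{i\vee j}=2^s .
\]
The second formula is the closed form of the recursion that defines $D_n$ in
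\cite{LN}. The spaces $X_n$ and $Y_n$ are $\K^N$ with the norms
\[
 \nrm x_{X_n}:=\max\{\nrm{\Sigma_Nx}_\infty,\nrm x_{E_n}\},\qquad
 \nrm x_{Y_n}:=\max\{\nrm{D_nx}_\infty,\nrm x_{E_n}\}.
\]

\begin{theorem}[Lorist and van Neerven]\label{thm:main}
Over either scalar field, and with absolute constants, for all $n\ge1$ we have
\begin{align*}
 \hbar_{2,X_n}&\eqsim n, &\beta_{2,X_n}&\eqsim\sqrt n,\\
 \beta_{2,Y_n}&\eqsim n, &\hbar_{2,Y_n}&\eqsim\sqrt n.
\end{align*}
\end{theorem}

As observed in \cite{LN}, standard extrapolation gives the same orders for every
fixed $p\in(1,\infty)$. We do not track numerical constants.

\subsection{Relation with earlier work and outline of the proof}

Wenzel \cite{We} pointed out that the summation operators
$\Sigma_N:\ell^1_N\to\ell^\infty_N$ have Hilbert transform constant of order $n$,
and asked for the order of their UMD constant. The difficult part of
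Theorem~\ref{thm:main} is the upper bound $\sqrt n$ for this constant, together
with the corresponding bound for the Hilbert transform constant of $D_n$. In
\cite{LN}, both are derived from an estimate for the cubic form
\[
 \EE(w)=\int\sum_{i=1}^Nw_i\,(TRw)_i^2,\qquad w\ge0,
\]
where $T$ is a matrix and $R$ is a martingale transform or $H$. That estimate is
built up over the $n$ levels of $\DD_n$. Each step uses a bilinear bound
$L^3(\ell^2)\times L^3(\ell^2)\to L^{3/2}(\ell^1)$. For $H$ this follows from
Cotlar's identity. For martingales it rests on a cancellation between increments,
Burkholder's $L^3$ inequality, the vector-valued Doob inequality and an
$\ell^1$-valued square function inequality. Duality and complex interpolation then
lead to $L^2$.

We keep the cubic form and evaluate it in one step. Define the \emph{Cotlar defect}
of a linear operator $A$ acting on real functions by
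\[
 \CC_A(y):=(Ay)^2-2A(y\cdot Ay).
\]
Products are pointwise, and vectors in $\R^N$ are viewed as functions on
$\{1,\dots,N\}$. If one of $T$ and $R$ is symmetric and the other is antisymmetric,
then
\[
 2\EE(w)=\int\ip{w}{\CC_T(Rw)+\CC_R(Tw)}.
\]
It remains to look at four defects. Those of $H$ and of the antisymmetric part of
$\Sigma_N$ are given by exact formulas. The defect of $D_n$ is dominated by the
square of the $H_n$-norm. The defect of a martingale transform maps bounded
functions into BMO, so that a maximum of $N$ such defects costs a factor $\log N$.

The transfer from matrices to spaces (Proposition~\ref{prop:transfer}), the form
$\EE$, the device of adding the weight to the input, the test function for the
lower bounds and the final use of \eqref{eq:quadratic} all come from \cite{LN}.
Proposition~\ref{prop:local} is a standard Calder\'on--Zygmund argument. For
martingales, this reduction to bounded functions goes back to Burkholder and Gundy
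\cite{BG}, and Wenzel \cite{We} already applied it to $\Sigma_N$. Variants of
Cotlar's identity \cite{Co} are known for tree-like structures \cite{MR,GPX} and
for conformal martingales \cite{Ba}, and the one for partial sums is essentially
Baxter's identity \cite{Bax}. What we have not seen elsewhere is the formula for
$\EE$ above and its combination with the John--Nirenberg inequality. All steps
borrowed from \cite{LN} are proved again below.

Section~\ref{sec:reduction} reduces the upper bounds to estimates for bounded
functions on $[0,1)$. Section~\ref{sec:estimates} proves these estimates and the
lower bounds.

\section{Reduction to operator estimates}\label{sec:reduction}

\subsection{Dyadic transforms and operator norms}

For $k\in\Z$, let $P_k$ be the averaging operator over the dyadic intervals of $\R$
of length $2^{-k}$, and let $\Delta_k=P_k-P_{k-1}$. A \emph{dyadic transform} is an
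operator
\[
 U=\sum_{k=1}^m\epsilon_k\Delta_k,\qquad m\ge1,\quad\epsilon_k\in[-1,1].
\]
The UMD constant of a Banach space can be computed on dyadic martingales
\cite[Theorem 4.2.5]{HNVW}. Unimodular multipliers split into real and imaginary
parts, and multipliers in $[-1,1]$ are convex combinations of signs. Hence
\begin{equation}\label{eq:dyadic}
 \beta_{2,X}\eqsim\sup_U\nrm U_{\LL(L^2(\R;X))}.
\end{equation}

Throughout, $R$ is either $H$ or a dyadic transform. It is a contraction on
$L^2(\R)$, and we have $H^*=-H$ and $U^*=U$. Acting coordinatewise on
$\K^N$-valued functions, $R$ commutes with every matrix $T$. It is also a
contraction on $L^2(\R;H_n)$, as one sees by applying it to each block sum. We write
\[
 \nrm{TR}_{1\to\infty}:=\nrm{TR}_{\LL(L^2(\R;\ell^1_N),L^2(\R;\ell^\infty_N))}
 \qquad\text{and}\qquad \ip xy:=\sum_{i=1}^Nx_iy_i.
\]

\subsection{From operators to Banach spaces}

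The blocks of each size partition $\{1,\dots,N\}$, so
\begin{equation}\label{eq:H1}
 \nrm x_{H_n}\le\sqrt{n+1}\,\nrm x_1 .
\end{equation}

\begin{proposition}\label{prop:transfer}
If $(T,F)$ is $(\Sigma_N,X_n)$ or $(D_n,Y_n)$, then
\[
 \nrm{TR}_{1\to\infty}\le\nrm R_{\LL(L^2(\R;F))}
 \le\nrm{TR}_{1\to\infty}+2\sqrt{n+1}.
\]
\end{proposition}

\begin{proof}
The first inequality holds because $\nrm{Tx}_\infty\le\nrm x_F\le\nrm x_1$.

Row $i$ of $T$ is constant, of modulus at most one, on each of the $n+1$ blocks
$\{j:\abs{i\vee j}=2^s\}$. Hence $\nrm{Tx}_\infty\le\sqrt{n+1}\,\nrm x_{H_n}$ by
Cauchy--Schwarz. Given a simple function $f$, choose simple functions $u,v$ with
$f=u+v$ and $\nrm u_1+\nrm v_{H_n}=\nrm f_{E_n}$ pointwise. Then
\[
 \nrm{TRf}_{L^2(\ell^\infty_N)}
 \le\nrm{TR}_{1\to\infty}\nrm u_{L^2(\ell^1_N)}+\sqrt{n+1}\,\nrm v_{L^2(H_n)}
 \le\big(\nrm{TR}_{1\to\infty}+\sqrt{n+1}\big)\nrm f_{L^2(E_n)}.
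\]
By \eqref{eq:H1} we have
$\nrm x_{E_n}\le\nrm x_{H_n}\le\sqrt{n+1}\,\nrm x_{E_n}$, and therefore
$\nrm{Rf}_{L^2(E_n)}\le\sqrt{n+1}\,\nrm f_{L^2(E_n)}$. Adding the two estimates
gives the second inequality.
\end{proof}

\subsection{From bounded functions to square integrable functions}

Let $K_N:=(\sgn(i-j))_{i,j=1}^N=\Sigma_N-\Sigma_N^{\mathsf T}$. The upper bounds
concern the two cases
\begin{equation}\label{eq:cases}
 (T,R)=(K_N,U),\quad U\text{ any dyadic transform},\qquad\text{and}\qquad
 (T,R)=(D_n,H).
\end{equation}
In both, $T^{\mathsf T}=\eta T$ and $R^*=-\eta R$ for a sign $\eta$. Thus $V:=TR$
is antisymmetric on $L^2(\R;\R^N)$.

\begin{proposition}\label{prop:local}
Fix one of the two cases in \eqref{eq:cases} and let $B\ge1$. Suppose that
$\int_0^1\nrm{Vf}_\infty\le B$ for every $V$ belonging to this case and every
measurable $f:\R\to\R^N$ with $\nrm f_1\le\one_{[0,1)}$. Then
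$\nrm V_{1\to\infty}\lesssim B$ for every such $V$.
\end{proposition}

\begin{proof}
Let $Q$ be a dyadic interval, and let $a:\R\to\R^N$ have mean zero and satisfy
$\nrm a_1\le\one_Q$. We first show that
\begin{equation}\label{eq:atom}
 \int_\R\nrm{Va}_\infty\lesssim B\abs Q .
\end{equation}
If $R$ is a dyadic transform, note that $\Delta_ka$ vanishes for $2^{-k}\ge\abs Q$
and is supported in $Q$ otherwise. So we may rescale $Q$ to $[0,1)$ and apply the
hypothesis to another dyadic transform. If $R=H$, rescaling the concentric interval
$3Q$ to $[0,1)$ bounds the integral over $3Q$ by $3B\abs Q$. For $t\notin3Q$, with
$c$ the centre of $Q$, we have
\[
 \nrm{Va(t)}_\infty\le\nrm{Ha(t)}_1
 \le\frac1\pi\int_Q\Big\lvert\frac1{t-u}-\frac1{t-c}\Big\rvert\ud u
 \le\frac{\abs Q^2}{(t-c)^2},
\]
and \eqref{eq:atom} follows.

Now let $f,h:\R\to\R^N$ be bounded with bounded support. Put
$g=\nrm f_1+\nrm h_1$, $g^*=\sup_kP_kg$ and $\Omega_j=\{g^*>2^j\}$ for $j\in\Z$.
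The set $\Omega_j$ is the disjoint union of the maximal dyadic intervals on which
$g$ has average greater than $2^j$. Let $f^j$ and $h^j$ be obtained from $f$ and
$h$ by averaging over each of these intervals. By maximality,
$\nrm{f^j}_1\le2^{j+1}$ almost everywhere. Moreover, $f^j=f$ for large $j$, and
$\int\nrm{f^j}_1^2\le2^{j+1}\int g\to0$ as $j\to-\infty$. The difference
$f^{j+1}-f^j$ vanishes off $\Omega_j$ and has mean zero on each of the maximal
intervals, so \eqref{eq:atom} gives
\[
 \int_\R\nrm{V(f^{j+1}-f^j)}_\infty\lesssim B\,2^j\abs{\Omega_j}.
\]
The same holds for $h$. Telescoping $\int\ip{Vf^j}{h^j}$ and using antisymmetry,
we obtain
\begin{align*}
 \int_\R\ip{Vf}h
 &=\sum_{j\in\Z}\int_\R\Big(\ip{V(f^{j+1}-f^j)}{h^{j+1}}
      -\ip{V(h^{j+1}-h^j)}{f^j}\Big)\\
 &\lesssim B\sum_{j\in\Z}4^j\abs{\Omega_j}
  \lesssim B\nrm{g^*}_{L^2}^2\le4B\nrm g_{L^2}^2,
\end{align*}
where the last step is the dyadic maximal inequality. Taking the supremum over
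$f,h$ in the unit ball of $L^2(\R;\ell^1_N)$ proves the claim for $\K=\R$. For
$\K=\C$, treat real and imaginary parts separately.
\end{proof}

\section{Estimates for the two matrices}\label{sec:estimates}

All vectors and functions to which a defect is applied in this section are real.

\subsection{Cotlar defects}

We begin with the matrices.

\begin{lemma}\label{lem:matrix}
For $T\in\{K_N,D_n\}$ and $y\in\R^N$ we have
$\nrm{\CC_T(y)}_\infty\le6\nrm y_{H_n}^2$.
\end{lemma}

\begin{proof}
Symmetrising in $j$ and $k$, we have
\[
 \CC_T(y)_i=\sum_{j,k}c_{ijk}\,y_jy_k,\qquad
 c_{ijk}=T_{ij}T_{ik}-T_{ij}T_{jk}-T_{ik}T_{kj}.
\]
For $T=K_N$, the coefficient equals $T_{ij}T_{ik}+T_{ji}T_{jk}+T_{ki}T_{kj}$. This
is $1+1-1$ for three distinct indices, $1$ if exactly two coincide, and $0$ if
$i=j=k$. Hence $\CC_T(y)_i=(\sum_jy_j)^2-y_i^2$, and the bound follows.

For $T=D_n$, the coefficient depends only on $i$ and the block $I=j\vee k$. Indeed,
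if $i\notin I$, then $i\vee j=i\vee k$ is the smallest block containing $i$ and
$I$. If $i\in I$, then $i\vee j$ or $i\vee k$ equals $I$, so that $T_{ij}$ or
$T_{ik}$ equals $T_{jk}$, and $c_{ijk}=-1$. Since $\abs{c_{ijk}}\le3$, we get
\[
 \abs{\CC_T(y)_i}\le3\sum_{I\in\DD_n}\Big\lvert\sum_{j\vee k=I}y_jy_k\Big\rvert
 =3\sum_jy_j^2+3\sum_{\abs I\ge2}2\abs{y_{I_-}y_{I_+}}\le6\nrm y_{H_n}^2.
 \qedhere
\]
\end{proof}

For the transforms we use two classical facts. The first is Cotlar's identity
$(Hb)^2=b^2+2H(bHb)$ for real $b\in L^4(\R)$; see \cite{Co} and
\cite[(5.1.23)]{Gr}. The second is the dyadic John--Nirenberg inequality
\cite{JN,Ga}: there are absolute constants $c,C>0$ such that
$\int_0^1e^{c\abs\phi}\le C$ whenever
\begin{equation}\label{eq:bmo}
 \int_0^1\abs\phi\le3\qquad\text{and}\qquad
 \inf_{\kappa\in\R}\frac1{\abs Q}\int_Q\abs{\phi-\kappa}\le3
 \quad\text{for all dyadic }Q\subseteq[0,1).
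\end{equation}

\begin{lemma}\label{lem:transform}
If $b_1,\dots,b_N\in L^2(\R)$ take values in $[-1,1]$, then
$\int_0^1\max_i\abs{\CC_R(b_i)}\lesssim n$.
\end{lemma}

\begin{proof}
For $R=H$ we have $\CC_H(b_i)=b_i^2\le1$.

Let $R=U=\sum_{k=1}^m\epsilon_k\Delta_k$, and let $b$ be one of the $b_i$. Fix a
dyadic interval $Q\subseteq[0,1)$ of length $2^{-j}$ and put
$U'=\sum_{k>j}\epsilon_k\Delta_k$. The operator $U'$ commutes with multiplication
by $\one_Q$, so it acts as a contraction on $L^2(Q)$. The operator $U-U'$ produces
functions that are constant on $Q$. Thus there are constants $\kappa,\kappa'$ such
that, on $Q$,
\[
 Ub=U'b+\kappa,\qquad U(bUb)=U'(bU'b)+\kappa U'b+\kappa'.
\]
In the defect the terms $2\kappa U'b$ cancel, leaving
\[
 \CC_U(b)=\CC_{U'}(b)+\kappa^2-2\kappa'\qquad\text{on }Q.
\]
With norms taken in $L^2(Q,\mathrm dt/\abs Q)$,
\[
 \frac1{\abs Q}\int_Q\abs{\CC_{U'}(b)}\le\nrm{U'b}^2+2\nrm{U'(bU'b)}\le3 .
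\]
Since $U'=U$ when $Q=[0,1)$, the function $\phi=\CC_U(b)$ satisfies
\eqref{eq:bmo}. Jensen's inequality now gives
\[
 \exp\Big(c\int_0^1\max_i\abs{\CC_U(b_i)}\Big)
 \le\sum_{i=1}^N\int_0^1e^{c\abs{\CC_U(b_i)}}\le C2^n.\qedhere
\]
\end{proof}

\subsection{A cubic identity}

In the next lemma, $\CC_T$ is applied at each point of $\R$ and $\CC_R$ is applied
to each coordinate.

\begin{lemma}\label{lem:identity}
Let $(T,R)$ be as in \eqref{eq:cases}, let $V=TR$, and let $w:\R\to\R^N$ be bounded
with bounded support. Then $\EE(w):=\int_\R\ip w{(Vw)^2}$ satisfies
\[
 2\EE(w)=\int_\R\ip w{\CC_T(Rw)+\CC_R(Tw)}.
\]
\end{lemma}

\begin{proof}
Since $TR=RT$, we have
\[
 \CC_T(Rw)+\CC_R(Tw)=2(Vw)^2-2T(Rw\cdot Vw)-2R(Tw\cdot Vw).
\]
Here $w$ and $Tw$ belong to $L^2\cap L^\infty$, while $Rw$ and $Vw$ belong to
$L^2$, so each term can be integrated against $w$. The last two then cancel:
\[
 \int_\R\ip w{T(Rw\cdot Vw)}
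 =\eta\int_\R\sum_i(Tw)_i(Rw)_i(Vw)_i
 =-\int_\R\ip w{R(Tw\cdot Vw)},
\]
because $T^{\mathsf T}=\eta T$ and $R^*=-\eta R$.
\end{proof}

\subsection{Upper bounds}

\begin{proposition}\label{prop:upper}
We have $\nrm{\Sigma_NU}_{1\to\infty}\lesssim\sqrt n$ for every dyadic transform
$U$, and $\nrm{D_nH}_{1\to\infty}\lesssim\sqrt n$.
\end{proposition}

\begin{proof}
Let $V=TR$ be as in \eqref{eq:cases}. If $\nrm w_1\le\one_{[0,1)}$, then
$\abs{(Tw)_i}\le1$ for all $i$, and
$\nrm{Rw}_{L^2(H_n)}^2\le\nrm w_{L^2(H_n)}^2\le n+1$ by \eqref{eq:H1}. The three
lemmas therefore give
\begin{equation}\label{eq:cubic}
 2\EE(w)\le6\nrm{Rw}_{L^2(H_n)}^2+\int_0^1\max_i\abs{\CC_R((Tw)_i)}\lesssim n .
\end{equation}

Let $f:\R\to\R^N$ satisfy $\nrm f_1\le\one_{[0,1)}$, and let $f^\pm$ be its
coordinatewise positive and negative parts. For $t\in[0,1)$, let $h(t)$ be the unit
vector $e_i$, where $i$ is the first index maximising $\abs{(Vf)_i(t)}$. Put $h=0$
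elsewhere. The functions $w^\pm=\frac12(f^\pm+h)$ satisfy
\[
 \nrm{w^\pm}_1\le\one_{[0,1)},\qquad f=2(w^+-w^-),\qquad 0\le h\le2w^\pm .
\]
Hence, by \eqref{eq:cubic},
\[
 \int_0^1\nrm{Vf}_\infty^2=\int_\R\ip h{(Vf)^2}
 \le8\int_\R\ip h{(Vw^+)^2+(Vw^-)^2}
 \le16\big(\EE(w^+)+\EE(w^-)\big)\lesssim n .
\]
Cauchy--Schwarz and Proposition~\ref{prop:local} yield
$\nrm V_{1\to\infty}\lesssim\sqrt n$. This settles the case of $D_nH$.

Finally, $2(\Sigma_Nx)_i=(K_Nx)_i+x_i+\sum_jx_j$, so
$\nrm{\Sigma_Nx}_\infty\le\nrm{K_Nx}_\infty+\nrm x_{H_n}$. By \eqref{eq:H1} it
follows that
$\nrm{\Sigma_NU}_{1\to\infty}\le\nrm{K_NU}_{1\to\infty}+\sqrt{n+1}\lesssim\sqrt n$.
\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{lem:lower}
We have $\nrm{\Sigma_NH}_{1\to\infty}\ge n/(4\pi)$. For
$U=\sum_{k=1}^n(-1)^{n-k}\Delta_k$ we have $\nrm{D_nU}_{1\to\infty}\ge n/2$.
\end{lemma}

\begin{proof}
Put $Q_i=[(i-1)/N,i/N)$ and $Q_I=\bigcup_{i\in I}Q_i$. The function
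$f=\sum_ie_i\one_{Q_i}$ has norm one in $L^2(\R;\ell^1_N)$, so
$\nrm{TR}_{1\to\infty}\ge\int\ip{TRf}f$.

For $\Sigma_NH$ this integral is $\sum_{j\le i}\int_{Q_i}H\one_{Q_j}$. The terms
with $i=j$ vanish by antisymmetry. Grouping the others according to $I=i\vee j$
gives
\[
 \int_\R\ip{\Sigma_NHf}f
 =\frac1\pi\sum_{\abs I\ge2}\int_{Q_{I_+}}\int_{Q_{I_-}}\frac{\mathrm du\ud t}{t-u}
 \ge\sum_{\abs I\ge2}\frac{\abs{Q_I}}{4\pi}=\frac n{4\pi}.
\]

For $D_nU$, fix $1\le k\le n$ and $t\in[0,1)$, and put $s=n-k$. Let $J$ be the
block of size $2^s$ with $t\in Q_J$, and let $J'$ be the other half of the block of
size $2^{s+1}$ containing $J$. Then $\Delta_kf(t)=2^{-s-1}(\one_J-\one_{J'})$. The
entries of $D_n$ on $J\times J'$ and $J'\times J$ equal $(-1)^{s+1}$. On
$J\times J$ and $J'\times J'$ at least half of the entries equal $(-1)^s$, so their
mean $\rho$ satisfies $(-1)^s\rho\ge0$. Consequently
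\[
 (-1)^s\ip{D_n\Delta_kf(t)}{\Delta_kf(t)}=\tfrac12\big((-1)^s\rho+1\big)\ge\tfrac12 .
\]
Since the $\Delta_k$ are orthogonal projections,
\[
 \int_\R\ip{D_nUf}f=\sum_{k=1}^n(-1)^{n-k}\int_0^1\ip{D_n\Delta_kf}{\Delta_kf}
 \ge\frac n2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:dyadic} and Proposition~\ref{prop:transfer}, the bounds of
Lemma~\ref{lem:lower} and Proposition~\ref{prop:upper} pass to the spaces $X_n$
and $Y_n$. They give the outer inequalities in the chains
\[
 n\lesssim\hbar_{2,X_n}\lesssim(\beta_{2,X_n})^2\lesssim n,\qquad
 n\lesssim\beta_{2,Y_n}\lesssim(\hbar_{2,Y_n})^2\lesssim n,
\]
and the middle inequalities are \eqref{eq:quadratic}. All terms in both chains are
therefore comparable to $n$.
\end{proof}

\section*{AI disclosure statement}

This note was written by an AI model. The proof given here has not been checked in
a proof assistant.

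\end{document}
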